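\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
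\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}\quad}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\begin{document}

\title[Compactly supported Euler flows via their streamlines]{A short construction of compactly\\ supported stationary Euler flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Enciso and Fern\'andez: there
are smooth, compactly supported stationary Euler flows in $\RR^3$ whose
pressure is not constant along streamlines, and in $\RR^2$ that are not
locally radial. Our unknown is the displacement of the streamlines of a
radial flow. We measure it in an algebra of Fourier series whose radius
of analyticity decreases toward the edge of the support. Both results
then follow from the implicit function theorem and one estimate for an
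ordinary differential equation. The supports of the resulting flows have
real-analytic boundaries, and the planar flows can have $\ell$-fold
symmetry for any $\ell\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about smooth solutions with compact support to the
stationary Euler equations
\begin{equation}\label{eq:euler}
 (u\cdot\nabla)u+\nabla p=0,\qquad \Div u=0
 \qquad\text{in }\RR^2\text{ or }\RR^3.
\end{equation}
The first nontrivial example in $\RR^3$ is due to
Gavrilov~\cite{Gavrilov}, and Constantin, La and Vicol~\cite{CLV}
explained it in terms of the Grad--Shafranov equation. These flows are
\emph{localizable}, meaning that $u\cdot\nabla p=0$, and they owe their
compact support to this identity: it allows one to multiply $u$ by any
function of~$p$. Localizability is a restrictive condition~\cite{PSS}.
Dom\'inguez-V\'azquez, Enciso and Peralta-Salas~\cite{DEPS} dispensed
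with it at the price of a discontinuous velocity, and Enciso and
Fern\'andez~\cite{EF} recently showed that it can also fail for smooth
flows.

\begin{theorem}[{\cite[Theorem 1.1]{EF}}]\label{thm:spatial}
Equation~\eqref{eq:euler} has a solution with
$u\in C_c^\infty(\RR^3;\RR^3)$, $p\in C_c^\infty(\RR^3)$ and
$u\cdot\nabla p\not\equiv0$.
\end{theorem}

On the plane one writes
$u=\nabla^\perp\psi:=(\partial_2\psi,-\partial_1\psi)$, and every radial
$\psi$ yields a solution. The flow is called \emph{locally radial} if
each component of $\{\nabla\psi\ne0\}$ has a center about which $\psi$
is radial there. Circular symmetry is forced in annular regions without
stagnation points~\cite{HN,Ruiz}. Compactly supported flows that are not
locally radial were found in $L^\infty$ by Choffrut and
Sz\'ekelyhidi~\cite{CS}, with continuous velocity by G\'omez-Serrano,
Park and Shi~\cite{GPS} and by Enciso, Fern\'andez, Ruiz and
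Sicbaldi~\cite{EFRS}, and in $C^k$ for each finite $k$ by Enciso,
Fern\'andez and Ruiz~\cite{EFR}. The smooth case is the second main
result of~\cite{EF}.

\begin{theorem}[{\cite[Theorem 1.2]{EF}}]\label{thm:planar}
Equation~\eqref{eq:euler} has a solution with
$u\in C_c^\infty(\RR^2;\RR^2)$ and $p\in C_c^\infty(\RR^2)$ that is not
locally radial.
\end{theorem}

The proofs in~\cite{EF}, which are the only ones we know of, work with
semilinear equations whose nonlinearities are not Lipschitz. They need a
regularity theorem at the zero set, barriers that create constant
regions, a nonlinear inverse and its first-order expansion through a
singular resolvent, a spectral analysis in each dimension, and
Leray--Schauder degree.

We prove both theorems without these ingredients. The equations we solve
are given by smooth maps between Banach spaces, and no elliptic
regularity theory is used. Beyond calculus and linear ordinary
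differential equations, we rely only on the Fredholm alternative and the
implicit function theorem. Theorems~\ref{thm:spatial-precise}
and~\ref{thm:planar-precise} below contain the detailed versions
\cite[Theorems 4.1 and 5.1]{EF} of the two results. In addition, our
supports have real-analytic boundaries, and the order of symmetry of the
planar flows is any prescribed $\ell\ge2$.

\subsection{Strategy of the proof}
We keep the geometric setting of~\cite{EF}, and deform a radial stream
function $\phi(\log|X|)$ whose derivative is supported in an annulus and
is flat at its edges. What changes is the unknown, and the space in
which it is sought.

\subsubsection*{First idea: Moving the streamlines}
Near the edges of the annulus we prescribe the value $\phi(s)$ on the
streamline with label~$s$ and solve for its displacement $h(s,\theta)$.
Compact support is thus part of the ansatz. Smoothness is also easy,
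because the derivatives of $h$ grow at most like inverse powers of the
distance to the edge, while $\phi$ is flat there
(Proposition~\ref{prop:smooth}). This change of variables is
classical~\cite{DJ}. Danielski and Shnirelman~\cite{DS} combined it with
spaces of functions analytic along the streamlines and with the implicit
function theorem, for channel flows without stagnation; see~\cite{Dan}
for an elliptic stagnation point. A single unknown also encodes both the
domain and the solution in~\cite{FMW,EFRS,EFR}.

\subsubsection*{Second idea: A variable radius of analyticity}
In both dimensions, the linearized equation for $h$ is governed by
\begin{equation}\label{eq:L}
 L_\kappa:=\partial_s^2+b(s)\,\partial_s+\partial_\theta^2+\kappa^2,
\end{equation}
where $b$ blows up like the inverse square of the distance to the edge.
The difficulty is that the nonlinear terms include $b\,h_\theta^2$, in
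which $b$ multiplies a tangential derivative. We give the $n$th Fourier
mode the weight $e^{|n|\sigma(s)}$, with $\sigma$ decreasing toward the
edges. Conjugating $-L_\kappa$ by this weight produces the potential
$|n|\,b\,\sigma'$. Near the edges it is positive and has exactly the
size of $b\,\partial_\theta$, so no derivative is lost
(Lemma~\ref{lem:ode}). Algebras with weights of this kind were used for
vortex sheets by Duchon and Robert~\cite{DR}, and trading analyticity
for a derivative is the mechanism of the abstract Cauchy--Kovalevskaya
theorem~\cite{Nirenberg}.

\subsubsection*{Flows in space}
As in~\cite{EF}, we put the annulus far from the axis and tune the
amplitude of the swirl to meet the solvability condition coming from
translations. The swirl law and the computation of its amplitude are
taken from that paper. To rule out localizability we use an identity on
closed meridional streamlines, akin to the one behind the nonexistence
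result for flows without swirl in~\cite{JX}. It fails near the edge of
the support, where our swirl is negligible.

\subsubsection*{Flows in the plane}
From~\cite{EFR,EF} we take the idea of a profile with an increasing and
a decreasing branch, joined by a band of constant vorticity. Instead of
searching for an eigenvalue crossing, we write down for each real
$\kappa$ near $\ell$ a profile whose linearized operator has the
form~\eqref{eq:L}. The identity
$L_\kappa\cos\ell\theta=(\kappa^2-\ell^2)\cos\ell\theta$ then provides
both the kernel and the transversality needed for the argument of
Crandall and Rabinowitz~\cite{CR}. In neither dimension do we have to
study the radial mode, since a radial obstruction can be absorbed in the
vorticity law.

\section{A linear operator with a singular drift}\label{sec:linear}

We first prove an estimate for a single Fourier mode and then sum it.
Throughout, $\ell\ge1$ is a fixed integer, $\TT:=\RR/2\pi\ZZ$, and
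\[
 T:=\frac1{2\ell+2}\le\frac14,\qquad I:=(-T,T),\qquad
 d(s):=T^2-s^2,\qquad \sigma(s):=1-s^2 .
\]
The letters $c$ and $C$ stand for positive constants.

\subsection{Flat weights and the basic estimate}
We call a positive function $q\in C^\infty(I)$ a \emph{flat weight} if,
with $b:=2q'/q$, the function $d^2b$ extends smoothly to $\overline I$
and is positive at $-T$ and negative at $T$. In this case
\begin{equation}\label{eq:b}
 |b|\le Cd^{-2},\qquad
 \min\{-sb,\,-\sgn(s)\,b\}\ge cd^{-2}-C .
\end{equation}
Integration gives $q\le Ce^{-c/d}$, and $d^{2j}q^{(j)}/q$ is smooth on
$\overline I$ by induction. Hence
\begin{equation}\label{eq:flat}
 |q^{(j)}|\le C_{j,M}\,d^M\qquad\text{for all }j,M\ge0 .
\end{equation}
We fix a flat weight for the rest of this section.

\begin{lemma}\label{lem:ode}
There are constants $K\ge1$ and $C$ with the following property. Let
$N\ge K$ and $W:=e^{-N\sigma}$. If $f\in C(I)$ and
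$|f|\le(N+d^{-2})W$, then
\begin{equation}\label{eq:ode}
 y''+by'-N^2y=f
\end{equation}
has a solution $y\in C^2(I)$ with $N|y|+|y'|\le CW$ and
$|y''|\le C(N+d^{-2})W$.
\end{lemma}

\begin{proof}
\step{1. The bound for $y$.}
We have $W'=2NsW$ and $|s|\le1/4$. If $K$ is large, \eqref{eq:b} gives
\[
 N^2W-W''-bW'=N\bigl(N(1-4s^2)-2-2sb\bigr)W\ge cN(N+d^{-2})W .
\]
Given a compact subinterval of $I$, take the solution to~\eqref{eq:ode}
that vanishes at its endpoints. By the maximum principle, this solution
exists and satisfies $|y|\le W/(cN)$ on the subinterval. Now let the
subintervals exhaust $I$. The solutions to~\eqref{eq:ode} form a
two-dimensional affine space, so a subsequence converges to a solution
with $|y|\le W/(cN)$ on all of~$I$.

\step{2. The bounds for the derivatives.}
Since $(q^2y')'=q^2(f+N^2y)$ is bounded, $q^2y'$ has a limit at $-T$.
The limit is zero, because $y$ is bounded and $q^{-2}$ is not
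integrable. Put $E:=q^2e^{Ns}$. On $(-T,0]$ we have, for large $K$,
\begin{align*}
 \bigl|\bigl(E(y'-Ny)\bigr)'\bigr|&=E\,|f-Nby|\le C(N+d^{-2})EW,\\
 (EW)'&=(b+N+2Ns)EW\ge c(N+d^{-2})EW .
\end{align*}
Both $E(y'-Ny)$ and $EW$ tend to zero at $-T$, so integration yields
$|y'-Ny|\le CW$. Thus $|y'|\le CW$ on $(-T,0]$, and the change
$s\mapsto-s$ gives the same on $[0,T)$. The bound for $y''$ is read off
from~\eqref{eq:ode}.
\end{proof}

\subsection{The function spaces}
We consider real functions $f=\sum_{n\in\ZZ}f_n(s)e^{in\theta}$ on
$I\times\TT$ with $f_n\in C(I)$, and write $\jap n:=1+|n|$. Let $\cA$
and $\cY$ be the Banach spaces defined by the norms
\[
 \|f\|_\cA:=\sum_n\jap n\sup_I e^{|n|\sigma}|f_n|,\qquad
 \|f\|_\cY:=\sum_n\jap n\sup_I\frac{e^{|n|\sigma}|f_n|}{\jap n+d^{-2}},
\]
and let $\cX$ be the Banach space of functions $h\in C^2(I\times\TT)$
for which
\[
 \|h\|_\cX:=\|h\|_\cA+\|h_s\|_\cA+\|h_\theta\|_\cA+\|h_{ss}\|_\cY<\infty .
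\]
We have $\sigma>0$ and $\jap{j+n}\le\jap j\jap n$. As
$x\mapsto x/(x+d^{-2})$ is increasing, we also have
\[
 \frac{\jap{j+n}}{\jap{j+n}+d^{-2}}
 \le\jap j\,\frac{\jap n}{\jap n+d^{-2}} .
\]
Estimating the convolution of Fourier coefficients term by term, we get
\begin{equation}\label{eq:products}
 \|fg\|_\cA\le\|f\|_\cA\|g\|_\cA,\qquad
 \|fg\|_\cY\le\|f\|_\cA\|g\|_\cY .
\end{equation}
So $\cA$ is a unital Banach algebra, which contains $C(\overline I)$,
$\cos\theta$ and $\sin\theta$. It is also clear from the definitions
that
\begin{equation}\label{eq:inclusions}
 \|f\|_\cY\le\|f\|_\cA,\qquad \|f_\theta\|_\cY\le\|f\|_\cA,\qquad
 \|d^{-2}\|_\cY\le1 .
\end{equation}
Writing $bh_s=(d^2b\,h_s)\,d^{-2}$, we see that the
operator~\eqref{eq:L} is bounded from $\cX$ to~$\cY$.

\subsection{Solving the linear equation}
Let $\cX_\ell\subset\cX$ and $\cY_\ell\subset\cY$ consist of the
functions that are even and $2\pi/\ell$-periodic in $\theta$. Elements
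of $\cY$ are $O(d^{-2})$, so
\[
 (f,g)_q:=\int_{I\times\TT}q^2fg\dd s\dd\theta
\]
is a continuous inner product on $\cY$. Since
$q^2(h_{ss}+bh_s)=(q^2h_s)_s$ and $q(\pm T)=0$, for $h,w\in\cX$ we have
\begin{equation}\label{eq:green}
 (L_\kappa h,w)_q=-(h_s,w_s)_q-(h_\theta,w_\theta)_q+\kappa^2(h,w)_q
 =(h,L_\kappa w)_q .
\end{equation}
In particular, the range of $L_\ell$ is orthogonal to $\cos\ell\theta$.
Up to functions of $s$ with small support, this is the only obstruction
to solvability. The factor $e^{2s}q^{-1}$ in the next statement is
included for later convenience.

\begin{proposition}\label{prop:linear}
There are a closed subspace $\cX_\ell^0\subset\cX_\ell$ and a
finite-dimensional space $\cG\subset C_c^\infty((T/2,T))$ such that,
whenever $f_*\in\cY_\ell$ and $(f_*,\cos\ell\theta)_q\ne0$, the map
\begin{equation}\label{eq:iso}
 \cX_\ell^0\times\cG\times\RR\to\cY_\ell,\qquad
 (h,g,\mu)\mapsto L_\ell h-e^{2s}q^{-1}g+\mu f_*,
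\end{equation}
is an isomorphism.
\end{proposition}

\begin{proof}
\step{1. The index.}
On the $n$th Fourier mode, $L_\ell-\ell^2-K^2$ acts as the operator
in~\eqref{eq:ode} with $N=\sqrt{n^2+K^2}$. Uniformly in $n$, the number
$N$ is comparable to $\jap n$ and $e^{N\sigma}$ is comparable to
$e^{|n|\sigma}$. Summing Lemma~\ref{lem:ode} over the modes therefore
shows that $L_\ell-\ell^2-K^2$ maps $\cX_\ell$ onto $\cY_\ell$. It is
injective by~\eqref{eq:green}.

The inclusion $\cX\subset\cY$ is compact. Indeed, the modes with $|n|>M$
contribute at most $\|h\|_\cX/M$ to $\|h\|_\cY$, and the
Arzel\`a--Ascoli theorem applies to each of the others. Hence
$L_\ell:\cX_\ell\to\cY_\ell$ is Fredholm of index zero.

\step{2. The kernel.}
If $h\in\cX_\ell$ and $L_\ell h=0$, then~\eqref{eq:green}, applied to
each mode, gives
\[
 \int_Iq^2\bigl(|h_n'|^2+(n^2-\ell^2)|h_n|^2\bigr)\dd s=0 .
\]
Only multiples $n$ of $\ell$ occur, so
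$\ker L_\ell=\RR\cos\ell\theta\oplus Z$, where $Z$ is a space, possibly
trivial, of solutions $y(s)$ to $y''+by'+\ell^2y=0$. A nonzero element
of $Z$ is smooth in $I$ and does not vanish identically on any interval.

\step{3. The complement of the range.}
Fix a nonzero $\chi\in C_c^\infty((T/2,T))$ with $\chi\ge0$. Let
$\cX_\ell^0$ be the orthogonal complement of $\ker L_\ell$ in
$\cX_\ell$, and put $\cG:=e^{-2s}q\chi Z$. Since
$\dim(\cG\times\RR)=\dim\ker L_\ell$, the map~\eqref{eq:iso} has index
zero. To see that it is injective, suppose that
$L_\ell h-\chi y+\mu f_*=0$ with $h\in\cX_\ell^0$ and $y\in Z$. Pairing
with $\cos\ell\theta$ gives $\mu=0$. Pairing with $y$ then gives
$(\chi y,y)_q=0$, so $y=0$. Finally,
$h\in\cX_\ell^0\cap\ker L_\ell=\{0\}$.
\end{proof}

\section{An equation for the streamlines}\label{sec:streamlines}

In this section we associate a stream function to each small $h\in\cX$.
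We compute its Laplacian, and show that it is smooth on the whole plane
when $h$ solves an equation of the type we shall meet.

\subsection{Profiles and their deformations}
A \emph{profile} consists of a number $\kappa\ge1$, a flat weight $q$,
and functions $m,\phi\in C^\infty(\overline I)$ and
$\zeta\in C_c^\infty(I)$ such that $\zeta=1$ near every zero of $m$ in
$\overline I$ and
\begin{equation}\label{eq:profile}
 \phi'=e^smq,\qquad (q^2m')'=(1-\kappa^2)q^2m,\qquad
 \zeta\,(q''-\kappa^2q)=0 .
\end{equation}
In three dimensions we will simply take $\kappa=1$, $m=1$ and
$\zeta=0$. We extend $\phi$ to $\RR$ by the constants $\phi(\pm T)$ and
set
\[
 U(X):=\phi(\log|X|),\qquad \omega:=e^{-2s}\phi'' .
\]
Then $U\in C^\infty(\RR^2)$ by~\eqref{eq:flat}, and
$\Delta U=\omega(\log|X|)$. The functions
\[
 \alpha:=-\frac{(1-\zeta)e^{-s}}m,\qquad \beta:=\zeta q
\]
are smooth on $\overline I$ and satisfy $\beta-\alpha\phi'=q$. For small
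$h\in\cX$, put
\[
 t:=s+\alpha h,\qquad v:=\phi+\beta h .
\]
We always take $h$ so small that $|t_s-1|\le1/2$ and
$|t_\theta|\le1/2$. Write $e_\rho:=(\cos\theta,\sin\theta)$ and
$e_\theta:=(-\sin\theta,\cos\theta)$. The map
$(s,\theta)\mapsto e^{t}e_\rho$ is a $C^2$ diffeomorphism of
$I\times\TT$ onto an annular domain $\Omega_h$, on which we use
$(s,\theta)$ as coordinates. This domain is foliated by the curves
\[
 \Gamma_s:=\{e^{t(s,\theta)}e_\rho:\theta\in\TT\},
\]
and it is bounded by $\Gamma_{\pm T}$, which make sense because $h$ is
Lipschitz. We write $S$ for the coordinate $s$, regarded as a function
on $\Omega_h$. Then
\begin{equation}\label{eq:gradient}
 \nabla=(\nabla S)\,\partial_s+e^{-t}e_\theta\,\partial_\theta,\qquad
 \nabla S=\frac{e_\rho-t_\theta e_\theta}{e^t\,t_s}.
\end{equation}
The deformed stream function is
\[
 \psi_h:=v\ \text{ in }\Omega_h,\qquad
 \psi_h:=\phi(-T)\ \text{ on and inside }\Gamma_{-T},\qquad
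 \psi_h:=\phi(T)\ \text{ on and outside }\Gamma_T .
\]
Where $\zeta=0$, and in particular near $\partial\Omega_h$, we have
$\psi_h=\phi(S)$ and $h$ displaces the streamlines. Near a critical
point of $\phi$ it changes the values of the stream function instead.

\subsection{The nonlinear operator}
Our equations involve a finite-dimensional parameter $\nu$, close to
some $\nu_0$. The profile may depend on $\nu$, provided that $\zeta$,
$q(0)$ and $\phi(T)$ do not, and that $m$ and $d^2b$ are smooth in
$(s,\nu)$ up to $s=\pm T$. Then~\eqref{eq:flat} holds uniformly
in~$\nu$.

By a \emph{coefficient} we mean an expression built from $h$, $h_s$,
$h_\theta$, $\cos\theta$, $\sin\theta$ and functions of $(s,\nu)$ smooth
up to $s=\pm T$, using finitely many sums, products, exponentials, and
divisions by expressions that equal $1$ when $(h,\nu)=(0,\nu_0)$. An
operator is \emph{admissible} if it has the form
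\begin{equation}\label{eq:admissible}
 \cF(h,\nu)=A_1h_{ss}+A_2h_{s\theta}+A_3h_{\theta\theta}+A_4\,d^{-2},
\end{equation}
where the $A_i$ are coefficients and $A_1=1$ when $(h,\nu)=(0,\nu_0)$.

\begin{lemma}\label{lem:admissible}
An admissible operator is a smooth $\cY$-valued function of $h\in\cX$
and $\nu$ in a neighborhood of $(0,\nu_0)$.
\end{lemma}

\begin{proof}
Products, the exponential and inversion near $1$ are smooth in any
unital Banach algebra, so each $A_i$ is a smooth $\cA$-valued function
of $(h,\nu)$. By~\eqref{eq:inclusions}, the second derivatives are
bounded operators $\cX\to\cY$, and $d^{-2}\in\cY$. It remains to
use~\eqref{eq:products}.
\end{proof}

\begin{proposition}\label{prop:N}
For any profile, the operator
\[
 \cN(h):=\frac{e^{2t}}{q}\bigl(\Delta\psi_h-\omega(s)\bigr)
\]
is admissible, $\cN(0)=0$, and $D\cN(0)=L_\kappa$.
\end{proposition}

\begin{proof}
\step{1. The structure of $\cN$.}
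Let $\widetilde\psi(t,\theta):=\psi_h(e^te_\rho)$, so that
$e^{2t}\Delta\psi_h=\widetilde\psi_{tt}+\widetilde\psi_{\theta\theta}$.
We apply the operator
\[
 \cD:=\frac{1+t_\theta^2}{t_s^2}\,\partial_s^2
 -\frac{2t_\theta}{t_s}\,\partial_s\partial_\theta+\partial_\theta^2
\]
to the identity $v(s,\theta)=\widetilde\psi(t(s,\theta),\theta)$. The
chain rule gives
$\cD v=\widetilde\psi_{tt}+\widetilde\psi_{\theta\theta}
+\widetilde\psi_t\,\cD t$ and $\widetilde\psi_t=v_s/t_s$. Therefore
\begin{equation}\label{eq:N}
 q\,\cN(h)=\cD v-\frac{v_s}{t_s}\,\cD t-e^{2\alpha h}\phi'',
\end{equation}
which vanishes at $h=0$. Once expanded, each term on the right contains
exactly one of the factors $\beta,\beta',\beta'',\phi',\phi''$. The
first four, divided by $q$, are smooth on $\overline I$. The last one
multiplies no second derivative of $h$, and
$d^2\phi''/q=d^2(e^sm)'+\frac12e^sm\,d^2b$ is smooth on $\overline I$.
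Hence $\cN$ has the form~\eqref{eq:admissible}, and at $h=0$ we find
$A_1=(\beta-\alpha\phi')/q=1$.

\step{2. The linearization.}
With $\Delta_0:=\partial_s^2+\partial_\theta^2$, the part
of~\eqref{eq:N} that is linear in $h$ equals
\[
 \Delta_0(\beta h)-2\phi''(\alpha h)_s-\phi'\Delta_0(\alpha h)
 -2\phi''\alpha h=\Delta_0(qh)+(\phi'''-2\phi'')\alpha h .
\]
By the first two identities in~\eqref{eq:profile},
\[
 \phi'''-2\phi''=e^s\bigl((mq)''-mq\bigr)=e^sm\,(q''-\kappa^2q).
\]
The third one then gives $(\phi'''-2\phi'')\alpha=\kappa^2q-q''$. The
linear part is thus $\Delta_0(qh)+(\kappa^2q-q'')h=qL_\kappa h$.
\end{proof}

\subsection{Smoothness across the boundary}

\begin{proposition}\label{prop:smooth}
Let $\cF$ be admissible, and let $(h,\nu)$ be a zero of $\cF$
sufficiently close to $(0,\nu_0)$. Then $\psi_h\in C^\infty(\RR^2)$, and
the curves $\Gamma_s$, $s\in\overline I$, are real-analytic. If $U$
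corresponds to the parameter $\nu_0$, then
\begin{equation}\label{eq:C0}
 \|\psi_h-U\|_{C(\RR^2)}\le C\bigl(\|h\|_\cX+|\nu-\nu_0|\bigr),
\end{equation}
and $\psi_h\to U$ in every $C^k(\RR^2)$ as the zero $(h,\nu)$ tends to
$(0,\nu_0)$.
\end{proposition}

\begin{proof}
All constants in this proof are uniform in $(h,\nu)$. Call a function on
$I\times\TT$ \emph{tempered} if it is continuous and $O(d^{-M})$ for
some $M$.

\step{1. Derivatives of $h$.}
Since $\sigma\ge1/2$, the Fourier coefficients of $h$ and $h_s$ are
$O(e^{-|n|/2})$ uniformly in $s$. So each $\Gamma_s$ is analytic, and
all the $\theta$-derivatives of $h$ and $h_s$ are continuous and
bounded. Suppose, for some $j\ge1$, that $\partial_s^i\partial_\theta^kh$
exists and is tempered for all $i\le j$ and all $k$. The right-hand side
of
\[
 h_{ss}=-A_1^{-1}\bigl(A_2h_{s\theta}+A_3h_{\theta\theta}+A_4\,d^{-2}\bigr)
\]
involves $h$ differentiated at most once in $s$. Moreover, the
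$A_i/A_1$ are smooth functions of $(s,\theta,h,h_s,h_\theta,\nu)$, and
these arguments stay in a compact set. We may therefore apply
$\partial_s^{j-1}\partial_\theta^k$, and the assertion follows for
$j+1$. Hence $h$ is smooth in $I\times\TT$ and all its derivatives are
tempered.

\step{2. Derivatives of $\psi_h$.}
By~\eqref{eq:gradient}, $\psi_h$ is smooth in $\Omega_h$ and all the
Cartesian derivatives of $S$ are tempered. Near $\Gamma_{\pm T}$ we have
$\psi_h=\phi(S)$. By~\eqref{eq:flat}, the function $\psi_h-\phi(\pm T)$
and all its derivatives are then $O(d^M)$ for every $M$. Since
$\nabla S$ is bounded, $d\le C\dist(\cdot,\partial\Omega_h)$. So the
extension by zero of each of these functions is differentiable on
$\Gamma_{\pm T}$, with vanishing differential. This proves that
$\psi_h\in C^\infty(\RR^2)$ and that $\|\psi_h\|_{C^k}\le C_k$.

\step{3. Convergence.}
The extended function $\phi$ is Lipschitz, and $t-s$ and $v-\phi$ are
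$O(\|h\|_\cX)$. Hence $|\psi_h(X)-\phi(\log|X|)|\le C\|h\|_\cX$ on
$\RR^2$. Also $|\partial_\nu q|\le Cd^{-2}q\le C$, so $\phi$ is
Lipschitz in $\nu$. This gives~\eqref{eq:C0}. As $\psi_h-U$ vanishes
outside a fixed disk, convergence in $C^k$ follows from the uniform
$C^{k+1}$ bound and the Arzel\`a--Ascoli theorem.
\end{proof}

\section{Three-dimensional flows that are not localizable}\label{sec:3d}

We use cylindrical coordinates $(r,\varphi,z)$ and look for
axisymmetric solutions of the form
\begin{equation}\label{eq:velocity}
 u=\frac1r\bigl(-\Psi_z\,e_r+F(\Psi)\,e_\varphi+\Psi_r\,e_z\bigr),\qquad
 p=B(\Psi)-\tfrac12|u|^2 .
\end{equation}
The following result contains Theorem~\ref{thm:spatial}.

\begin{theorem}\label{thm:spatial-precise}
There are $a>1$, $\lambda_*>0$ and a smooth function $\Phi$, with
$\Phi=0$ on $[0,a]$, $\Phi'>0$ on $(a,a+1)$ and $\Phi=2$ on
$[a+1,\infty)$, for which the following holds. Given $\delta>0$, for
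every sufficiently large $R$ there are $\lambda_R>0$ and a smooth
function $\psi_R:\RR^2\to[0,2]$ such that:
\begin{enumerate}
\item The field $u_R$ given by~\eqref{eq:velocity} with
$\Psi(r,z)=\psi_R(r-R,z)$ and $F(\Psi)=\sqrt{2\lambda_R}\,\Psi(2-\Psi)$
belongs to $C_c^\infty(\RR^3;\RR^3)$ and solves~\eqref{eq:euler} with a
pressure $p_R\in C_c^\infty(\RR^3)$. Its swirl is nonzero, and
$u_R\cdot\nabla p_R\not\equiv0$.
\item The set $\{0<\psi_R<2\}$ is the region between two real-analytic
Jordan curves, with $\psi_R=0$ inside the inner one and $\psi_R=2$
outside the outer one. Its closure lies in
$\{a-\delta<|X|<a+1+\delta\}$ and is the cross-section of $\supp u_R$ in
the coordinates $X=(r-R,z)$.
\item As $R\to\infty$, we have $\lambda_R\to\lambda_*$,
$\psi_R\to\Phi(|\cdot|)$ in every $C^k(\RR^2)$, and
$\|\psi_R-\Phi(|\cdot|)\|_{C(\RR^2)}=O(R^{-1})$.
\end{enumerate}
\end{theorem}

\subsection{The profile and the scalar equation}
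In this section $\ell=1$, so that $T=1/4$. Take
\[
 \kappa=1,\qquad m=1,\qquad \zeta=0,\qquad
 \phi:=1+\tanh\frac sd,\qquad q:=e^{-s}\phi' .
\]
The function $\phi$ is smooth on $\overline I$, increases from $0$ to
$2$, and satisfies
\begin{equation}\label{eq:logistic}
 \phi(2-\phi)=\frac{d^2}{T^2+s^2}\,\phi' .
\end{equation}
Logarithmic differentiation gives
\[
 \frac b2=\frac{2(T^2+s^2)(1-\phi)}{d^2}+\frac{4s}d+\frac{2s}{T^2+s^2}-1 .
\]
So $q$ is a flat weight, and these data form a profile. Note that
$\psi_h=\phi(S)$ in all of $\Omega_h$.

The field~\eqref{eq:velocity} has zero divergence, and
$r^2\,u\times\curl u=(\Psi_{rr}+\Psi_{zz}-\Psi_r/r+FF')\nabla\Psi$. It
therefore solves~\eqref{eq:euler} wherever $\Psi$ satisfies the
Grad--Shafranov equation
\begin{equation}\label{eq:GS}
 \Psi_{rr}+\Psi_{zz}-\frac{\Psi_r}r=r^2B'(\Psi)-F(\Psi)F'(\Psi).
\end{equation}
Put $\ep:=1/R$, $x:=r-R$ and $\Psi(r,z):=\psi_h(x,z)$. Given
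$\lambda>0$, we take $F(\Psi):=\sqrt{2\lambda}\,\Psi(2-\Psi)$, so that
$FF'=\lambda Q'$ with $Q(\Psi):=\Psi^2(2-\Psi)^2$. Given also $g$ in the
space $\cG$ of Proposition~\ref{prop:linear}, we define
$B\in C^1([0,2])$ by
\[
 B'(\phi)=\ep^2\bigl(\omega+g+\lambda Q'(\phi)\bigr),\qquad B(2)=0 .
\]
In terms of $\mu:=\ep\lambda$, equation~\eqref{eq:GS} holds for
$(x,z)\in\Omega_h$ exactly when the following operator vanishes:
\[
 \cF(h,g,\mu,\ep):=\cN(h)-\frac{e^{2t}}q\left[
 \frac{\ep\,\phi'S_x}{1+\ep x}+(1+\ep x)^2g
 +(2x+\ep x^2)\bigl(\ep\omega+\mu Q'(\phi)\bigr)\right].
\]
Here $x=e^t\cos\theta$ and $S_x$ are coefficients,
by~\eqref{eq:gradient}. The functions $\phi'/q$, $g/q$, $d^2\omega/q$
and $Q'(\phi)/q$ are smooth on $\overline I$, the last one
by~\eqref{eq:logistic}. Hence $\cF$ is admissible, with
$\nu=(g,\mu,\ep)$ and $\nu_0=0$. It preserves evenness in $\theta$,
because~\eqref{eq:GS} is invariant under $z\mapsto-z$.

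\subsection{Existence and the variation of the pressure}

\begin{proof}[Proof of Theorem~\ref{thm:spatial-precise}]
\step{1. Solving the equation.}
At the origin we have $\cF=0$,
$D_{(h,g)}\cF\,(h,g)=L_1h-e^{2s}q^{-1}g$, and
\[
 \partial_\mu\cF=-\frac{2e^{3s}}q\,Q'(\phi)\cos\theta,\qquad
 \partial_\ep\cF=-\frac{e^s}q\,(\phi'+2\phi'')\cos\theta .
\]
Since $e^sq=\phi'$, and since $\phi'$ and $Q(\phi)$ vanish at $\pm T$,
integration by parts gives
\[
 (\partial_\mu\cF,\cos\theta)_q=4\pi\int_Ie^{2s}Q(\phi)\dd s>0,\qquad
 (\partial_\ep\cF,\cos\theta)_q=-\pi\int_I(\phi')^2\dd s<0 .
\]
By Proposition~\ref{prop:linear} with $f_*=\partial_\mu\cF$, the
implicit function theorem applies. It yields a smooth curve
$\ep\mapsto(h,g,\mu)\in\cX_1^0\times\cG\times\RR$ of zeros of $\cF$,
which passes through the origin at $\ep=0$. We differentiate $\cF=0$ at
$\ep=0$ and pair with $\cos\theta$. The terms coming from $h$ and $g$
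drop out, and we obtain
\[
 \lambda=\frac{\mu(\ep)}\ep\longrightarrow\mu'(0)
 =\frac{\int_I(\phi')^2\dd s}{4\int_Ie^{2s}Q(\phi)\dd s}>0
 \qquad\text{as }\ep\to0 .
\]
Thus $\lambda>0$ for all small $\ep>0$, as the definition of $F$
requires.

\step{2. The Euler flow.}
By Proposition~\ref{prop:smooth}, $\psi_h$ is smooth, converges to $U$
in every $C^k$, and satisfies $\|\psi_h-U\|_{C(\RR^2)}=O(\ep)$. Since
$F(0)=F(2)=0$, the field $u$ vanishes off the shell
$\{(r-R,z)\in\Omega_h\}$, which is far from the axis. Hence
$u\in C_c^\infty$, and its swirl is positive in the shell. The pressure
is $C^1$, and it is constant on each of the two components of the
complement of the shell. So~\eqref{eq:euler} holds on both sides of the
boundary of the shell, and everywhere by continuity. It follows that
$\nabla p=-(u\cdot\nabla)u$ is smooth. Finally, $p$ has compact support
because $B(2)=0$.

\step{3. The flow is not localizable.}
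Fix a small $\ep>0$ and suppose that $u\cdot\nabla p\equiv0$. Each curve
$\Gamma_s$, $s\in I$, is a periodic orbit of the meridional field
$V:=u_r\partial_r+u_z\partial_z$, where $u_r$, $u_\varphi$, $u_z$ are
the components of $u$. Therefore $p=P(\Psi)$ in the shell, with $P$
smooth on $(0,2)$. The radial component of~\eqref{eq:euler} reads
$Vu_r-u_\varphi^2/r=-rP'(\Psi)u_z$. As $V\Psi=0$, this is the same as
\[
 V\Bigl(\frac{u_r}r+zP'(\Psi)\Bigr)=\frac{u_\varphi^2-u_r^2}{r^2}
 =\frac{F(\Psi)^2-\Psi_z^2}{r^4}.
\]
We integrate over one period of $\Gamma_s$. The time element is
$r\dd l/|\nabla\Psi|$, where $l$ is arc length, and
$\nabla\Psi=\phi'(s)\nabla S$. Hence
\[
 \frac{F(\phi(s))^2}{\phi'(s)^2}\int_{\Gamma_s}\frac{\dd l}{r^3|\nabla S|}
 =\int_{\Gamma_s}\frac{S_z^2\dd l}{r^3|\nabla S|}.
\]
By~\eqref{eq:gradient}, $|\nabla S|$ and $\mathrm dl/\mathrm d\theta$
lie between positive constants independent of $s$, and $S_z\ge c$ for
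$\pi/4\le\theta\le3\pi/4$. So the right-hand side stays away from zero
as $s\to T$. The left-hand side is $O(d^4)$ by~\eqref{eq:logistic},
which is a contradiction.

\step{4. Normalization.}
It remains to give the reference annulus $\{e^{-T}<|X|<e^T\}$ width one.
Equation~\eqref{eq:GS} is preserved when $(\Psi,F,B)$ is replaced by
$(\Psi(\cdot/\gamma),F/\gamma,B/\gamma^4)$, which turns $R$ into
$\gamma R$ and $\lambda$ into $\lambda/\gamma^2$. The choice
$\gamma=(e^T-e^{-T})^{-1}$ proves the theorem, with
$\Phi(\rho)=\phi(\log(\rho/\gamma))$ and $a=(e^{1/2}-1)^{-1}>1$.
\end{proof}

\section{Planar flows that are not locally radial}\label{sec:2d}

We now prove the following result, which contains
Theorem~\ref{thm:planar}.

\begin{theorem}\label{thm:planar-precise}
For every integer $\ell\ge2$ there are $a_*>4$, $\tau_0>0$ and
nonnegative functions $\psi^\tau\in C_c^\infty(\RR^2)$, $|\tau|<\tau_0$,
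all supported in one compact annulus, such that:
\begin{enumerate}
\item $\nabla^\perp\psi^\tau\cdot\nabla\Delta\psi^\tau=0$, and
$u=\nabla^\perp\psi^\tau$ solves~\eqref{eq:euler} with a pressure in
$C_c^\infty(\RR^2)$. The boundary of $\supp\psi^\tau$ is real-analytic.
\item For $\tau\ne0$, the function $\psi^\tau$ is not locally radial. It
is even in the second variable, and the rotations about the origin that
preserve it are exactly those by multiples of $2\pi/\ell$.
\item The function $\psi^0$ is radial,
$\{\psi^0>0\}=\{a_*-3<|X|<a_*+3\}$, and $\psi^\tau\to\psi^0$ in every
$C^k(\RR^2)$ as $\tau\to0$.
\end{enumerate}
\end{theorem}

\subsection{A family of profiles with a prescribed kernel}
The middle identity in~\eqref{eq:profile} is of first order in $q$. We
therefore choose $m$ and recover $q$ by a quadrature.

Fix an even function $\xi$ that equals $1$ on $[-T/2,T/2]$ and for which
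$\xi/d^2$ is smooth and positive on~$\overline I$. Fix also
$\zeta\in C_c^\infty((-T/2,T/2))$ equal to $1$ near $0$. For
$1<\kappa<\ell+1$, define $m$, $q$ and $\phi$ by
\begin{equation}\label{eq:family}
 m'=-\xi\,\Bigl(\frac{\sinh s}{\cosh\kappa s}\Bigr)',\qquad
 \frac{2q'}q=-\frac{m''+(\kappa^2-1)m}{m'},\qquad
 \phi'=e^smq,
\end{equation}
together with $m(0)=0$, $q(0)=1$ and $\phi(T)=0$.

\begin{lemma}\label{lem:family}
These data form a profile, and $m$ and $d^2b$ are smooth in $(s,\kappa)$
up to $s=\pm T$. Moreover, $\omega=-1$ on $[-T/2,T/2]$ and $\phi>0$ on
$[-T,T)$.
\end{lemma}

\begin{proof}
On $\overline I$ we have $\kappa\tanh s\tanh\kappa s\le\kappa^2T^2<1$,
so
\[
 \Bigl(\frac{\sinh s}{\cosh\kappa s}\Bigr)'
 =\frac{\cosh s}{\cosh\kappa s}\,(1-\kappa\tanh s\tanh\kappa s)>0 .
\]
Thus $-m'/d^2$ is smooth and positive on $\overline I$, and $m$ is odd
and strictly decreasing. Its only zero is $0$, and $m''(\pm T)=0$. It
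follows from~\eqref{eq:family} that $d^2b$ is smooth in $(s,\kappa)$ and
has the sign of $m$ at $\pm T$. So $q$ is a flat weight, and it is even.
The equation that defines it is the middle identity
in~\eqref{eq:profile}.

On $[-T/2,T/2]$, the function $q_0:=\cosh\kappa s$ satisfies
$mq_0=-\sinh s$, and hence
\[
 (q_0^2m')'=q_0(mq_0)''-mq_0q_0''=(1-\kappa^2)q_0^2m .
\]
So $q$ and $q_0$ solve the same first-order equation there, and they
agree at $0$. Therefore $q=q_0$ on this interval, which gives the last
identity in~\eqref{eq:profile}. It also gives $\phi'=-e^s\sinh s$, so
that $\omega=-1$.

Finally, $\phi$ increases on $[-T,0]$ and decreases to zero on $[0,T]$.
Since $mq$ is odd, $\phi(-T)=-\int_Imq\sinh s\dd s>0$.
\end{proof}

\subsection{Bifurcation and the geometry of the flows}

\begin{proof}[Proof of Theorem~\ref{thm:planar-precise}]
\step{1. Solving the equation.}
Let $\cX_\ell^0$ and $\cG$ be the spaces that
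Proposition~\ref{prop:linear} provides for the weight with
$\kappa=\ell$. Using the profile with parameter $\kappa$, set
\[
 \cF(h,g,\kappa):=\cN(h)-e^{2t}q^{-1}g,\qquad g\in\cG .
\]
This operator is admissible, with $\nu=(g,\kappa)$ and
$\nu_0=(0,\ell)$. It commutes with rotations and reflections, so it
takes values in $\cY_\ell$ when $h\in\cX_\ell$. Since
$\cF(0,0,\kappa)=0$, the quotient
\[
 \cH(w,g,\kappa,\tau):=\tau^{-1}
 \cF\bigl(\tau(\cos\ell\theta+w),\tau g,\kappa\bigr)
\]
extends smoothly to $\tau=0$. By Proposition~\ref{prop:N},
\[
 \cH(w,g,\kappa,0)=L_\kappa w-e^{2s}q^{-1}g+(\kappa^2-\ell^2)\cos\ell\theta .
\]
This vanishes at $(w,g,\kappa)=(0,0,\ell)$, and its derivative there is
the isomorphism~\eqref{eq:iso} with $f_*=2\ell\cos\ell\theta$. The
implicit function theorem gives, for all small $\tau$, a zero
$(h,g,\kappa)$ of $\cF$ with
\begin{equation}\label{eq:branch}
 h=\tau\cos\ell\theta+O(\tau^2)\ \text{ in }\cX_\ell,\qquad
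 g=O(\tau^2),\qquad \kappa=\ell+O(\tau).
\end{equation}

\step{2. The Euler flow.}
By Proposition~\ref{prop:smooth}, $\psi_h$ is smooth and tends to $U$ in
every $C^k$ as $\tau\to0$. In $\Omega_h$ it satisfies
$\Delta\psi_h=(\omega+g)(S)$. Where $|S|<T/2$, this Laplacian equals
$-1$. Where $S\notin\supp\zeta$, both $\psi_h$ and $\Delta\psi_h$ are
functions of~$S$. These two open sets cover $\Omega_h$, and
$\nabla\psi_h=0$ elsewhere. Hence
\begin{equation}\label{eq:stream}
 \nabla^\perp\psi_h\cdot\nabla\Delta\psi_h=0\quad\text{in }\RR^2 .
\end{equation}
For small $\tau$ we have $\psi_h=\phi+\beta h>0$ in $\Omega_h$, because
$\phi>0$ in $I$ and $\beta$ has compact support. Moreover, $\psi_h$
vanishes outside $\Gamma_T$ and is a positive constant
inside~$\Gamma_{-T}$.

To obtain an annular support, we cut off this constant. Let $\eta\ge0$
be a smooth radial function that vanishes exactly for $|X|\le e^{-3T}$
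and equals $1$ for $|X|\ge e^{-2T}$, and put $\psi^\tau:=\eta\psi_h$.
This function is radial in a neighborhood of $\{|X|\le e^{-2T}\}$ and
agrees with $\psi_h$ elsewhere, so it also
satisfies~\eqref{eq:stream}. Its support is bounded by a circle and by
the analytic curve $\Gamma_T$. For $u=\nabla^\perp\psi^\tau$,
equation~\eqref{eq:stream} says that $(u\cdot\nabla)u$ has zero curl.
This field is thus $-\nabla p$ for a smooth $p$, which is constant
outside a disk and can be taken to vanish there.

\step{3. The flow is not locally radial.}
Let $\tau\ne0$ be small. For $T/2\le s\le T$, the curve $\Gamma_s$ has
polar equation $\log|X|=s+\alpha(s)h(s,\theta)$, with $\alpha(s)\ne0$.
By~\eqref{eq:branch}, the $\ell$th Fourier coefficient of the right-hand
side is not zero. So the rotations about the origin that preserve
$\Gamma_s$ are exactly those by multiples of $2\pi/\ell$. In particular
$\Gamma_s$ is not a circle, since a circle invariant under one
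nontrivial rotation about the origin is invariant under all of them.

For $T/2<s<T$, the function $\psi^\tau$ is constant on $\Gamma_s$ and
its gradient $\phi'(s)\nabla S$ does not vanish there. If $\psi^\tau$
were locally radial, all the normal lines to $\Gamma_s$ would pass
through one point, and $\Gamma_s$ would be a circle. Hence $\psi^\tau$
is not locally radial. It has the symmetries of $\cX_\ell$, and any
rotation that preserves it also preserves the outer boundary $\Gamma_T$
of its support. This proves~(ii).

\step{4. Normalization.}
The function $\psi^0=\eta U$ is positive exactly for
$e^{-3T}<|X|<e^T$. A dilation brings this annulus to the form
$a_*-3<|X|<a_*+3$. Then $(a_*+3)/(a_*-3)=e^{4T}<7$, so $a_*>4$.
\end{proof}

\end{document}
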